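# The eigencurve at irregular weight one points: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Betina, Maksoud and Pozzi proved, under two hypotheses on $p$-adic regulators, that the eigencurve at a $p$-irregular weight one cusp form consists of four transversal branches, each étale over weight space. We give a short proof that treats the exotic, RM and CM cases together. The key observation is that the slope of the ordinary line, although it does not lie in the Hecke algebra, multiplies the maximal ideal into itself. The proof also describes the Hecke algebra when one of the two hypotheses is dropped.

## 1. Introduction

Let $p$ be any prime, put $E=\overline{\mathbb Q}_p$, and fix an embedding $\overline{\mathbb Q}\subset E$. Let $f$ be a cuspidal newform of weight one and level $N$ prime to $p$. Its Galois representation $\rho:G_{\mathbb Q}\to \mathrm{GL}_2(\overline{\mathbb Q})$ is odd and irreducible, with finite image.

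We assume that $f$ is *$p$-irregular*: its Hecke polynomial at $p$ has a double root $\alpha$, so that $\rho(\mathrm{Frob}_p)=\alpha I$. Let $(\mathcal T,\mathfrak m)$ be the completed local ring of the cuspidal eigencurve of tame level $N$ at $f_\alpha=f(q)-\alpha f(q^p)$. Let $\Lambda=E[[X]]$ be the completed local ring of weight space at the weight of $f_\alpha$.

Betina, Maksoud and Pozzi [BMP] attach to $\rho$ a quadratic $P$ and a quartic $Q$, built from $p$-adic logarithms of $p$-units. We recall them in §2 and regard them as binary forms. The hypotheses of [BMP] are the following (see §5.1 for the point at infinity).

- **(reg)** $P$ and $Q$ have no common zero in $\mathbb P^1(E)$.
- **(sl)** $Q$ has exactly four distinct zeros in $\mathbb P^1(E)$.

**Theorem A** ([BMP, Theorem A]). *If (reg) and (sl) hold, then*
$$\mathcal T\simeq E[[X_1,X_2,X_3,X_4]]/(X_iX_j)_{i<j},\qquad X\mapsto X_1+X_2+X_3+X_4 .$$
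*In particular $\mathcal T$ is not Gorenstein. Locally at $f_\alpha$ the eigencurve has four irreducible components, which meet transversally and are étale over weight space.*

### Previous work

Bellaïche and Dimitrov [BD] proved that the eigencurve is smooth at $p$-regular weight one points. Betina and Dimitrov [BeD1, Theorem B] determined $\mathcal T$ at irregular points with complex multiplication (CM), using a deformation ring for the non-CM components.

The only proof of Theorem A that I know is that of [BMP, §§2–6]. It quotes [BeD1] in the CM case, and otherwise has three stages.

1. Poitou–Tate duality is used to compute a family of Selmer groups and several $\mathscr L$-invariants.
2. Two inductions on deformations of arbitrarily high order show that each branch is étale and is determined by its residual ordinary line.
3. The formulas of Darmon–Lauder–Rotger [DLR] for Fourier coefficients, the Waldschmidt–Roy transcendence theorem and two determinant evaluations show that there are four branches and that they are transversal.

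### What is new

We replace these three stages by one lemma on tangent vectors (§3) and a linear algebra argument (§4). There is no division into cases, and no result of [BMP] or [BeD1] is used. The argument proves more than Theorem A.

**Theorem B.** *Assume only (reg). Let $v_0,v_\infty$ be a basis of $E^2$ with $Q(v_\infty)\ne0$. There is a monic quartic $F\in\Lambda[S]$, congruent to $Q(v_0+Sv_\infty)/Q(v_\infty)$ modulo $X$, and an isomorphism of $\Lambda$-algebras*
$$\mathcal T\simeq E+X\mathcal B\ \subset\ \mathcal B=\Lambda[S]/(F).$$

Such a basis exists: $P$ has a zero, so (reg) forces $Q\neq0$.

**Corollary C.** *Assume (reg). Then $\mathcal T$ has rank $4$ over $\Lambda$ and is not Gorenstein. The isomorphism of Theorem A exists if and only if (sl) holds.*

For forms without CM, Theorem B and Corollary C appear to be new when (sl) is not assumed. They are unconditional for forms with real multiplication (RM), and they give the conjecture of [DLR] on the generalized eigenspace for these forms (§5.2). In [BMP], the RM case without CM depends on an instance of the four exponentials conjecture.

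The idea is as follows. Let $\sigma\in\mathcal T[1/X]$ be the slope of the ordinary line. We show that $\sigma\mathfrak m\subset\mathfrak m$, so that $\sigma$ acts on $\mathfrak m/\mathfrak m^2$. Hypothesis (reg) forces this action to have characteristic polynomial $Q$, up to a scalar, and to have $X$ as a cyclic vector. Nakayama's lemma then gives $\mathfrak m=X\,\mathcal T[\sigma]$.

Several ingredients are borrowed. The quartic $Q$ and its link with ordinary lines come from [BMP]. The computation of tangent vectors by class field theory follows [BD] and [DLR]. The use of the old form $f(q^p)$ to bound $\mathcal T$ from below appears in [BMP]. Expressing ordinarity by equations involving a Frobenius eigenvalue goes back to Snowden [Sn] and Calegari–Geraghty [CG]. The ring $X^{-1}\mathfrak m$ is the blow-up of a stable ideal in the sense of Lipman [Li].

## 2. The forms $P$ and $Q$

Let $H$ be the field cut out by $\mathrm{ad}\,\rho$, and let $G=\mathrm{Gal}(H/\mathbb Q)$. The group $G$ acts on $2\times2$ matrices by conjugation. Let $W\subset M_2(\overline{\mathbb Q})$ be the space of traceless matrices, with basis
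$$w_1=\begin{pmatrix}0&1\\0&0\end{pmatrix},\qquad w_2=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad w_3=\begin{pmatrix}0&0\\1&0\end{pmatrix}.$$

Since $\rho(\mathrm{Frob}_p)$ is scalar, $p$ splits completely in $H$, and our embedding gives $H\subset\mathbb Q_p$. Put $\nu=2$ if $p=2$, and $\nu=1$ otherwise. On $\mathbb Q_p^\times$ we have the valuation $\mathrm{ord}$ and the logarithm $\lambda=\log_p/\log_p(1+p^\nu)$, where $\log_p p=0$. Both extend linearly to
$$\mathcal U=\mathcal O_H[1/p]^\times\otimes\overline{\mathbb Q},$$
which we write additively.

The quotient of $\mathcal U$ by $\mathcal O_H^\times\otimes\overline{\mathbb Q}$ is the regular representation of $G$. By Frobenius reciprocity, $\kappa\mapsto\mathrm{ord}\circ\kappa$ maps $\mathrm{Hom}_G(W,\mathcal U)$ onto the dual of $W$, with kernel $\mathrm{Hom}_G(W,\mathcal O_H^\times\otimes\overline{\mathbb Q})$. This kernel is a line by Dirichlet's unit theorem, because $W^G=0$ and complex conjugation fixes exactly a line in $W$. So $\mathrm{Hom}_G(W,\mathcal U)$ has a basis $\kappa_0,\dots,\kappa_3$ with
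$$\mathrm{ord}\circ\kappa_0=0,\qquad \mathrm{ord}\,\kappa_i(w_j)=\delta_{ij}\quad(1\le i,j\le3).$$
Extend each $\kappa_i$ to an $E$-linear map $M_2(E)\to\mathcal U\otimes_{\overline{\mathbb Q}}E$ that kills scalar matrices. Put $L=\lambda\circ\kappa_0$, a linear form on $M_2(E)$.

We write a $2\times4$ matrix as a pair $(A\mid B)$ of square blocks. Define a row vector $\Psi(A\mid B)\in E^4$ and a subspace $\mathfrak t\subset M_{2\times4}(E)$ by
$$\Psi(A\mid B)=\big(\lambda\kappa_i(A)+\mathrm{ord}\,\kappa_i(B)\big)_{0\le i\le3},\qquad \mathfrak t=\ker\Psi .$$
The equation of $\mathfrak t$ with $i=0$ says that $L(A)=0$. The other three give the traceless part of $B$ in terms of $A$. Hence
$$(A\mid B)\mapsto A\ \text{ maps } \mathfrak t \text{ onto } \ker L, \text{ with kernel } E\cdot(0\mid I). \tag{1}$$

For a column $v=(a,b)^{\mathsf T}\in E^2$ and a row $r\in E^4$, the product $vr$ is a $2\times4$ matrix. Write $\Psi(vr)=r\,\Psi_v$, where $\Psi_v$ is a $4\times4$ matrix depending linearly on $v$. Put $n_v=v\cdot(-b,a)$. For $v\neq0$, this matrix spans the nilpotent matrices with image in $Ev$. Define
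$$P(v)=L(n_v),\qquad Q(v)=16\det\Psi_v .$$
For $v\ne0$ we then have
$$Q(v)=0\iff vr\in\mathfrak t\ \text{ for some } r\neq0. \tag{2}$$
In particular, the zeros of $P$ and $Q$, as lines in the space of $\rho$, do not depend on any choice of bases.

These are the polynomials of [BMP, §§3.2–3.3]. To see this, put $L_j=L(w_j)$ and $M_{ij}=\lambda\kappa_i(w_j)$, and take $v=(1,S)^{\mathsf T}$. Then $P(v)=L_1-L_2S-L_3S^2$, which is their $\mathrm P_L(S)$. The traceless parts of $2v\cdot(0,1)$ and $2v\cdot(1,0)$ are $2w_1-Sw_2$ and $w_2+2Sw_3$. Therefore
$$Q(v)=\begin{vmatrix}2L_1-SL_2&L_2+2SL_3&0&0\\2M_{11}-SM_{12}&M_{12}+2SM_{13}&2&0\\2M_{21}-SM_{22}&M_{22}+2SM_{23}&-S&1\\2M_{31}-SM_{32}&M_{32}+2SM_{33}&0&2S\end{vmatrix},$$
which is their $\mathrm Q(S)$.

## 3. Tangent vectors

We use three standard facts about the ordinary eigencurve. None is special to irregular points.

**(F1)** The ring $\mathcal T$ is reduced, and it is finite and free over $\Lambda$. It is generated as a $\Lambda$-algebra by $U_p$ and the $T_\ell$ with $\ell\nmid Np$. The quotient $\mathcal T/X\mathcal T$ acts on the generalized eigenspace of $f_\alpha$ in the overconvergent cusp forms of weight one. See [Hi], [CM], [Bu], or the summary in [BeD2, §1]. Adding the operators $U_\ell$ for $\ell\mid N$ does not change $\mathcal T$; we recall why in §5.3.

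**(F2)** There is a continuous lift $\rho_{\mathcal T}:G_{\mathbb Q}\to\mathrm{GL}_2(\mathcal T)$ of $\rho$, unramified outside $Np$, with $\mathrm{tr}\,\rho_{\mathcal T}(\mathrm{Frob}_\ell)=T_\ell$. Its determinant is $\det\rho\cdot(1+X)^{\lambda\circ\epsilon_p}$, where $\epsilon_p$ is the cyclotomic character. It comes from the pseudocharacter on the eigencurve by [Ny] or [Ro], since $\rho$ is irreducible.

**(F3)** Over each field factor of $\mathcal T[1/X]$, the restriction of $\rho_{\mathcal T}$ to $G_{\mathbb Q_p}$ has a one-dimensional unramified quotient on which arithmetic Frobenius acts by $U_p$ [Wi, Theorem 2.2.2].

Normalize the local Artin map to send uniformizers to arithmetic Frobenius elements. Choose $\gamma,\phi\in G_{\mathbb Q_p}\subset G_H$ lifting the images of $1+p^\nu$ and $p$. Then $\gamma$ lies in inertia, and
$$\rho(\gamma)=I,\qquad\rho(\phi)=\alpha I,\qquad\det\rho_{\mathcal T}(\gamma)=(1+X)^{-1}.$$
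The whole proof concerns the matrix
$$Z=\big(\,\rho_{\mathcal T}(\gamma)-I\ \big|\ U_p^{-1}\rho_{\mathcal T}(\phi)-I\,\big)\in M_{2\times4}(\mathfrak m).$$

A *tangent vector* is an $E$-linear form $t$ on $\mathcal T$ that kills $E+\mathfrak m^2$. Tangent vectors are derivations $\mathcal T\to E$, and they form the dual of $\mathfrak m/\mathfrak m^2$. We apply them to matrices entry by entry.

**Lemma 1.**

(a) *For every tangent vector $t$, the matrix $t(Z)=(A\mid B)$ lies in $\mathfrak t$, and $\mathrm{tr}\,A=-t(X)$.*

(b) *If $t(Z)=0$, then $t=0$.*

(c) *There is a tangent vector $t_0$ with $t_0(Z)=(0\mid I)$.*

*Proof.* The function $\xi(g)=t(\rho_{\mathcal T}(g))\rho(g)^{-1}$ is a continuous cocycle $G_{\mathbb Q}\to M_2(E)$, and
$$A=\xi(\gamma),\qquad B=\xi(\phi)-\alpha^{-1}t(U_p)\,I. \tag{3}$$
The restriction of $\xi$ to $G_H$ is a $G$-equivariant homomorphism. By class field theory it corresponds to a continuous $G$-equivariant homomorphism $\psi:\mathbb A_H^\times/H^\times\to M_2(E)$. Since the target is a $p$-adic vector space, $\psi$ kills the archimedean components and the local units away from $p$. Its component at the place given by $H\subset\mathbb Q_p$ is
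$$\psi_p(u)=\lambda(u)\,\xi(\gamma)+\mathrm{ord}(u)\,\xi(\phi).$$

(a) Since $\psi$ kills principal idèles, we have $\sum_{g\in G}g\cdot\psi_p(g^{-1}u)=0$ for every $p$-unit $u$. By linearity this holds for all $u\in\mathcal U\otimes E$. So the endomorphism $\theta=\psi_p\circ\kappa_i$ of the vector space $M_2(E)$ satisfies $\sum_g g\theta g^{-1}=0$, and therefore has trace zero. The trace of an endomorphism of the form $w\mapsto\mu(w)D$ is $\mu(D)$. Thus
$$\lambda\kappa_i(\xi(\gamma))+\mathrm{ord}\,\kappa_i(\xi(\phi))=0\qquad(0\le i\le3).$$
As $\kappa_i$ kills scalars, (3) shows that $t(Z)\in\mathfrak t$. Applying $t$ to $\det\rho_{\mathcal T}(\gamma)=(1+X)^{-1}$ gives $\mathrm{tr}\,A=-t(X)$.

(b) Since $\xi(\gamma)=A=0$, the map $\psi$ kills the local units at one place above $p$, and by equivariance at all of them. So $\psi$ factors through the finite class group of $H$, and is zero. Thus $\xi$ is inflated from the finite group $G$, and is a coboundary. It follows that
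$$t(T_\ell)=\mathrm{tr}\big(\xi(\mathrm{Frob}_\ell)\rho(\mathrm{Frob}_\ell)\big)=0\qquad(\ell\nmid Np).$$
Also $\xi(\phi)=0$, so $B=0$ gives $t(U_p)=0$. Finally $t(X)=0$ by (a). Hence $t=0$ by (F1).

(c) Consider the plane spanned by the classical forms $f_\alpha$ and $f(q^p)$. Each $T_\ell$ acts on it by a scalar, while
$$(U_p-\alpha)f(q^p)=f_\alpha,\qquad (U_p-\alpha)f_\alpha=0.$$
By (F1), the action on this plane gives a homomorphism $\mathcal T\to E[\varepsilon]/(\varepsilon^2)$ with $U_p\mapsto\alpha+\varepsilon$. The coefficient of $\varepsilon$ is a tangent vector $t$ with $t(U_p)=1$ and $t(T_\ell)=0$.

By Chebotarev's theorem, $t$ kills all traces of $\rho_{\mathcal T}$. For $h\in G_H$ the matrix $\rho(h)$ is scalar, so the Leibniz rule gives
$$0=t\big(\mathrm{tr}\,\rho_{\mathcal T}(hg)\big)=\mathrm{tr}\big(t(\rho_{\mathcal T}(h))\,\rho(g)\big)\qquad(g\in G_{\mathbb Q}).$$
The matrices $\rho(g)$ span $M_2(E)$, so $\xi(h)=0$. By (3), $t_0=-\alpha t$ has the required property. ∎

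## 4. Proof of the theorems

### Proof of Theorem B

Put $v_s=v_0+sv_\infty$ for $s\in E$. The matrix $\Psi_{v_\infty}$ is invertible, so we may set $C=-\Psi_{v_0}\Psi_{v_\infty}^{-1}\in M_4(E)$. Every $2\times4$ matrix is uniquely of the form $v_0r+v_\infty r'$ with rows $r,r'$, and
$$\Psi(v_0r+v_\infty r')=(r'-rC)\,\Psi_{v_\infty}.$$
Therefore
$$\mathfrak t=\{v_0r+v_\infty rC: r\in E^4\},\qquad Q(v_s)=Q(v_\infty)\det(s-C). \tag{4}$$

**Step 1. The slope of the ordinary line acts on $\mathfrak m/\mathfrak m^2$.**

Write $Z=v_0x+v_\infty y$, where $x$ and $y$ are rows of four elements of $\mathfrak m$. By Lemma 1(a) and (4), we have $t(y)=t(x)C$ for every tangent vector $t$. That is,
$$y\equiv xC\pmod{\mathfrak m^2}.$$
By Lemma 1(b), a tangent vector that kills $x$ is then zero. So the entries of $x$ span $\mathfrak m/\mathfrak m^2$, and hence generate $\mathfrak m$.

Over each field factor of $\mathcal T[1/X]$, the columns of $Z$ lie in the kernel of the unramified quotient of (F3). So $x$ and $y$ are linearly dependent there. Moreover $x\neq0$ there, because $X$ lies in the ideal generated by its entries. Hence
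$$y=\sigma x\quad\text{for some }\sigma\in\mathcal T[1/X].$$
The entries of $x$ generate $\mathfrak m$ and those of $y$ lie in $\mathfrak m$, so $\sigma\mathfrak m\subset\mathfrak m$. Then also $\sigma\mathfrak m^2\subset\mathfrak m^2$, and $\sigma$ acts on $\mathfrak m/\mathfrak m^2$.

Define a map on column vectors by
$$\pi:E^4\to\mathfrak m/\mathfrak m^2,\qquad \pi(c)=xc .$$
It is surjective, and $\pi(Cc)=\sigma\pi(c)$.

**Step 2. The map $\pi$ is an isomorphism.**

Suppose not. Its kernel is stable under $C$, so it contains a vector $c\ne0$ with $Cc=sc$ for some $s\in E$. By (4), $Q(v_s)=0$.

Both $xc$ and $yc=\sigma xc$ lie in $\mathfrak m^2$, so $Zc\equiv0\pmod{\mathfrak m^2}$. Applying $t_0$ gives $(0\mid I)c=0$. Thus $c=\binom{c'}{0}$ with $0\neq c'\in E^2$.

For $(A\mid B)=v_0r+v_\infty rC$ in $\mathfrak t$, we have
$$Ac'=(A\mid B)c=(rc)\,v_s .$$
By (1), it follows that $Ac'\in Ev_s$ for all $A\in\ker L$. Taking $A=I$ shows that $c'$ spans $Ev_s$. So $\ker L$ is contained in the three-dimensional space of matrices preserving $Ev_s$. Since $\dim\ker L\geq3$, the two spaces are equal. In particular $P(v_s)=L(n_{v_s})=0$. This contradicts (reg).

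**Step 3. The elements $\sigma^kX$, for $k\ge0$, span $\mathfrak m/\mathfrak m^2$.**

Suppose not. The annihilator of their span is then nonzero and stable under the transpose of $\sigma$, so it contains an eigenvector. This is a tangent vector $t\neq0$ such that, for some $s\in E$,
$$t(X)=0,\qquad t(\sigma m)=s\,t(m)\quad(m\in\mathfrak m).$$
Then $t(Z)=v_s\,t(x)$, and by Lemma 1 this is a nonzero element $(A\mid B)$ of $\mathfrak t$. By (2), $Q(v_s)=0$.

The matrix $(A\mid B)$ has rank one, so it is not a multiple of $(0\mid I)$. By (1), $A\ne0$ and $L(A)=0$. But $A$ has image $Ev_s$ and trace $-t(X)=0$, so it is a nonzero multiple of $n_{v_s}$. Hence $P(v_s)=0$. This again contradicts (reg).

**Step 4. Conclusion.**

Let $\mathcal B=\mathcal T[\sigma]\subset\mathcal T[1/X]$. By Step 1, $X\mathcal B$ is an ideal of $\mathcal T$ contained in $\mathfrak m$. By Step 3 it surjects onto $\mathfrak m/\mathfrak m^2$. Nakayama's lemma gives
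$$\mathfrak m=X\mathcal B,\qquad\text{so}\qquad\mathcal T=E+X\mathcal B .$$
In particular $\mathcal B=X^{-1}\mathfrak m$ is finite and free over $\Lambda$, and $\mathfrak m^2=X^2\mathcal B$. Multiplication by $X$ is therefore an isomorphism
$$\mathcal B/X\mathcal B\ \xrightarrow{\ \sim\ }\ \mathfrak m/\mathfrak m^2$$
that commutes with $\sigma$ and sends $1$ to $X$.

By Step 2, this space has dimension $4$, and $\sigma$ has characteristic polynomial $\det(S-C)$ on it. By Step 3, the elements $1,\sigma,\sigma^2,\sigma^3$ form a basis of $\mathcal B/X\mathcal B$, and hence a $\Lambda$-basis of $\mathcal B$. Thus $\mathcal B\simeq\Lambda[S]/(F)$, where $F$ is the characteristic polynomial of $\sigma$ on $\mathcal B$. Modulo $X$ we have $F\equiv\det(S-C)$, and (4) completes the proof. ∎

### Proof of Theorem A and Corollary C

Since $X\mathcal B\subset\mathcal T\subset\mathcal B$, the rank of $\mathcal T$ is $4$. Since $\mathfrak m^2=X\mathfrak m$, the maximal ideal of the four-dimensional algebra $\mathcal T/X\mathcal T$ has square zero. The socle of this algebra therefore has dimension $3$, and $\mathcal T$ is not Gorenstein.

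Assume (sl). Then $F$ has four distinct roots modulo $X$, so $\mathcal B\simeq\Lambda^4$ by Hensel's lemma and the Chinese remainder theorem. Let $X_i\in\Lambda^4$ have $X$ in position $i$ and $0$ elsewhere. Then
$$\mathcal T\simeq E+X\Lambda^4=E[[X_1,\dots,X_4]]/(X_iX_j)_{i<j},\qquad X=X_1+\dots+X_4 .$$
The spectrum of this ring is the union of the four coordinate axes, and each axis maps isomorphically to $\mathrm{Spec}\,\Lambda$. This proves Theorem A.

Conversely, suppose that $\mathcal T\simeq E+X\Lambda^4$ as $\Lambda$-algebras. Then $\mathcal B=X^{-1}\mathfrak m\simeq\Lambda^4$, so $\mathcal B/X\mathcal B$ is reduced. Hence $F$ has distinct roots modulo $X$, which is (sl). ∎

## 5. Conventions and consequences

### 5.1. The point at infinity

In [BMP, §4.2], (reg) and (sl) are written as the nonvanishing of the resultant of $P(1,S)$ and $Q(1,S)$ and of the discriminant of $Q(1,S)$. The only point of $\mathbb P^1$ not covered by the coordinate $S$ is $e_2=(0,1)^{\mathsf T}$.

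Our (sl) is the nonvanishing of the discriminant of $Q(1,S)$ as a quartic. If the degree drops to $3$, one may equally use the cubic discriminant. This agrees with [BMP], where (sl) is applied to each zero of $Q$ in a basis for which that zero is not $e_2$. No weaker reading is possible: by Corollary C, under (reg) the conclusion of Theorem A implies our (sl).

For (reg), the point $e_2$ makes no difference, by the following lemma. This is our only use of transcendence theory.

**Lemma 2.** *The forms $P$ and $Q$ have no common zero in $\mathbb P^1(\overline{\mathbb Q})$.*

*Proof.* The Baker–Brumer theorem [Br] says that $\mathbb Q$-linearly independent $p$-adic logarithms of algebraic numbers are $\overline{\mathbb Q}$-linearly independent. So the kernel of $\lambda$ on $\mathcal U$ is the line spanned by $p$. This line is fixed by $G$, and $W^G=0$, so it meets $\kappa_i(W)$ trivially. Thus, for $w\in W$, the equality $\lambda\kappa_i(w)=0$ implies $\kappa_i(w)=0$.

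After a change of basis over $\overline{\mathbb Q}$, we may suppose that the common zero is $e_2$. We have
$$P(e_2)=-L_3,\qquad Q(e_2)=4(L_2M_{13}-L_3M_{12}).$$
So $L_3=0$ and $L_2M_{13}=0$. As $\rho$ is irreducible, some $G$-conjugate $w$ of $w_3$ does not kill $e_2$. Being nilpotent, $w$ is not lower triangular, so its $w_1$-coordinate is nonzero.

If $L_2=0$, then $\kappa_0$ kills the basis $w,w_2,w_3$ of $W$, which is impossible. If $M_{13}=0$, then $\kappa_1$ kills $w_3$ and hence $w$. This is also impossible, because $\mathrm{ord}\,\kappa_1(w)$ is the $w_1$-coordinate of $w$. ∎

### 5.2. Real multiplication and the generalized eigenspace

**Corollary D.** *If $\rho$ is induced from a real quadratic field $K$, then (reg) holds. So Theorem B and Corollary C hold unconditionally for $f$.*

*Proof.* Choose a basis in which $\rho|_{G_K}$ is diagonal. Then $G$ preserves $\langle w_1,w_3\rangle$ and acts on $w_2$ by the quadratic character of $K$. We may take $\kappa_0$ to kill $w_1$ and $w_3$ and to send $w_2$ to a fundamental unit of $K$. Then $P(a,b)=-L_2ab$ with $L_2\ne0$. Both zeros of $P$ are algebraic, so Lemma 2 applies. ∎

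The next statement was conjectured in [DLR, Conjecture 4.1]. It was proved in [BMP] under both (reg) and (sl).

**Corollary E.** *Assume (reg). The generalized eigenspace of $f_\alpha$ in the overconvergent cusp forms of weight one has dimension $4$. Its subspace defined by $a_1=a_p=0$ is naturally isomorphic to $H^1(\mathbb Q,\mathrm{ad}^0\rho)$.*

*Proof.* By Hida duality [BeD2, §1], the pairing $(T,g)\mapsto a_1(Tg)$ identifies the generalized eigenspace with the dual of $\mathcal T/X\mathcal T$, which has dimension $4$. Since $\mathfrak m^2\subset X\mathcal T$, the subspace $a_1=a_p=0$ consists of the tangent vectors $t$ with $t(X)=t(U_p)=0$. Its dimension is at least $2$.

For such $t$, the cocycle $\xi$ of Lemma 1 is traceless by (F2). The map $t\mapsto[\xi]$ is injective by (F1). Its target $H^1(\mathbb Q,\mathrm{ad}^0\rho)$ has dimension $2$ by [BD, Lemma 3.2], so it is an isomorphism. ∎

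### 5.3. The operators $U_\ell$ for $\ell\mid N$

The eigencurve of [BMP] includes these operators. We recall the standard reason why they already lie in the ring $\mathcal T$ of (F1); compare [BD, §7].

Up to conjugation, $\rho_{\mathcal T}$ comes from a representation $\rho_{\mathcal V}$ over a small connected ordinary affinoid neighbourhood $\mathcal V$ of $f_\alpha$, finite over a disc in weight space. Its monodromy operator at $\ell$ is killed by $\mathrm{ad}\,\rho_{\mathcal V}(\mathrm{Frob}_\ell)-\ell$. This endomorphism is invertible at $f_\alpha$, because $\rho$ has finite image. After shrinking $\mathcal V$, inertia at $\ell$ therefore acts through a finite quotient $J$, with constant character.

By local–global compatibility [Ca], every classical point of $\mathcal V$ of weight at least $2$ is then new of tame level $N$. Its $U_\ell$-eigenvalue is the trace of Frobenius on the inertia coinvariants, which is the value at that point of
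$$\frac1{|J|}\sum_{j\in J}\mathrm{tr}\,\rho_{\mathcal V}(\mathrm{Frob}_\ell\, j)\in\mathcal O(\mathcal V).$$
By Hida's control theorem and the Zariski density of the weights $k\geq2$, the operator $U_\ell$ acts by this element on the families supported on $\mathcal V$.

## References

[BD] J. Bellaïche, M. Dimitrov, *On the eigencurve at classical weight 1 points*, Duke Math. J. 165 (2016), 245–266.

[BeD1] A. Betina, M. Dimitrov, *Geometry of the eigencurve at CM points and trivial zeros of Katz $p$-adic $L$-functions*, Adv. Math. 384 (2021); arXiv:1907.09422.

[BeD2] A. Betina, M. Dimitrov, *A geometric view on Iwasawa theory*, J. Théor. Nombres Bordeaux 33 (2021); arXiv:2011.06579.

[BMP] A. Betina, A. Maksoud, A. Pozzi, *The eigencurve at crystalline points with scalar Frobenius and Gross–Stark regulators*, J. Reine Angew. Math. 834 (2026), 169–228. Statements and section numbers refer to arXiv:2502.00876.

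[Br] A. Brumer, *On the units of algebraic number fields*, Mathematika 14 (1967), 121–124.

[Bu] K. Buzzard, *Eigenvarieties*, in *$L$-functions and Galois representations*, Cambridge Univ. Press, 2007.

[Ca] H. Carayol, *Sur les représentations $\ell$-adiques associées aux formes modulaires de Hilbert*, Ann. Sci. École Norm. Sup. 19 (1986), 409–468.

[CG] F. Calegari, D. Geraghty, *Modularity lifting beyond the Taylor–Wiles method*, Invent. Math. 211 (2018), 297–433.

[CM] R. Coleman, B. Mazur, *The eigencurve*, in *Galois representations in arithmetic algebraic geometry*, Cambridge Univ. Press, 1998.

[DLR] H. Darmon, A. Lauder, V. Rotger, *First order $p$-adic deformations of weight one newforms*, in *$L$-functions and automorphic forms*, Springer, 2017.

[Hi] H. Hida, *Galois representations into $\mathrm{GL}_2(\mathbb Z_p[[X]])$ attached to ordinary cusp forms*, Invent. Math. 85 (1986), 545–613.

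[Li] J. Lipman, *Stable ideals and Arf rings*, Amer. J. Math. 93 (1971), 649–685.

[Ny] L. Nyssen, *Pseudo-représentations*, Math. Ann. 306 (1996), 257–283.

[Ro] R. Rouquier, *Caractérisation des caractères et pseudo-caractères*, J. Algebra 180 (1996), 571–586.

[Sn] A. Snowden, *Singularities of ordinary deformation rings*, Math. Z. 288 (2018), 759–781.

[Wi] A. Wiles, *On ordinary $\lambda$-adic representations associated to modular forms*, Invent. Math. 94 (1988), 529–573.
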